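\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[A short construction of embedded eigenvalues]{A short construction of
eigenvalues embedded into the spectral bands of perturbed periodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_0$ be a periodic Schr\"odinger operator on the half line. Liu and Ong
proved that a perturbation of size $o(1/x)$ creates no eigenvalues inside the
spectral bands of $H_0$, that a smooth perturbation of size $O(1/x)$ can create
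any finite non-resonant set of them, and that a countable non-resonant set
requires only an arbitrarily slowly growing extra factor. They proved the same
for Jacobi operators. We give a short, self-contained proof of these theorems.
The perturbation is found by solving a finite linear system on each of a
sequence of intervals, and no oscillatory integrals have to be estimated. For
Schr\"odinger operators we also remove the non-resonance condition.
\end{abstract}
\maketitle

\section{Introduction}

We study the half-line Schr\"odinger equation
\begin{equation}\label{H}
 Hu=-u''+(V_0(x)+V(x))u=Eu,\qquad x\geq0,
\end{equation}
with a $1$-periodic background $V_0$ and a decaying perturbation $V$, both real
and locally integrable. Its discrete counterpart is the Jacobi equation
\begin{equation}\label{J}
\begin{split}
 (Ju)(n)={}&(a_{n+1}+a'_{n+1})u(n+1)+(a_n+a'_n)u(n-1)\\
 &+(b_{n+1}+b'_{n+1})u(n)=Eu(n),\qquad n\geq1,
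\end{split}
\end{equation}
for a sequence $u$ on $\Z_{\geq0}$. Here the coefficients are real, $a_n$ and
$b_n$ have period $q$, and $a_n$ and $a_n+a_n'$ are positive. We write $H_0$ and
$J_0$ for the unperturbed operators. Their essential spectra are unions of
bands, and the question is how quickly a perturbation can decay while placing
eigenvalues at prescribed points of these bands.

For $V_0=0$ the subject begins with the example of von Neumann and Wigner
\cite{vNW}. Naboko \cite{Na} and Simon \cite{Si} later produced dense sets of
positive eigenvalues with potentials that decay almost like $1/x$. Periodic
backgrounds were treated by Kiselev, Remling and Simon \cite{KRS}, for rationally
independent quasimomenta. In the Jacobi case, Judge, Naboko and Wood \cite{JNW}
worked under arithmetic conditions of a similar kind. Liu and Ong \cite{LO}
reduced these hypotheses, in both settings, to the non-resonance condition
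\eqref{NR} below.

The proof in \cite{LO} damps one solution at a time, by a potential obtained from
a nonlinear equation for its Pr\"ufer angle. Oscillatory integral estimates show
that the other solutions grow little in the meantime. The pieces are then
smoothed and glued, on geometrically growing scales, by the scheme of Jitomirskaya
and Liu \cite{JL}. Later work keeps the oscillatory estimates. Liu and Lyu
\cite{LL} prove them by summation by parts for the free discrete operator, where
they also handle resonant energies. Lyu and Yang \cite{LY} damp several solutions
at once, and allow certain resonances within one band or between high, well
separated bands.

Our purpose is to prove the theorems of \cite{LO} with no oscillatory estimates,
no equation for the angles, no alternation between energies and no smoothing.
These are replaced by one fact of linear algebra: the squares of the Floquet
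solutions are linearly independent. Under \eqref{NR} this is immediate, because
the squares are eigenvectors of a shift with distinct eigenvalues. The same
construction then serves for \eqref{H} and \eqref{J}. For \eqref{H} the squares
are independent even without \eqref{NR}, so the set of eigenvalues can be an
arbitrary countable subset of the open bands. We have not found this extension in
the literature.

Several ingredients are borrowed. The amplitude $Z$ below is the complex Pr\"ufer
variable of \cite{KRS}, whose Jacobi version is due to Lukic and Ong \cite{LuO}.
Introducing the energies slowly goes back to \cite{Na,Si}. Choosing the potential
from the current phases of the solutions, so that they shrink to first order, is
an idea found in \cite{NY,Ki,JNW,LO,LY}. The closest of these to our argument is
the method of Naboko and Yakovlev \cite{NY}, developed in \cite{JNW}, which waits
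until all the phases are favorable. Solving a moment problem, as is common in
control theory, lets us act whatever the phases are. The Wronskian identity that
we use for resonant energies is classical in inverse spectral theory
\cite{Bo,PT}. Our proofs assume only elementary Floquet theory.

Section \ref{sec:main} contains the statements, and Section \ref{sec:small}
disposes of small perturbations. After an outline in Section \ref{sec:outline},
we prove the lemmas in Section \ref{sec:prep} and construct $V$ in Section
\ref{sec:construct}. Section \ref{sec:jacobi} treats Jacobi operators.

\section{Main results}\label{sec:main}

In either setting, let $T(E)$ be the transfer matrix of the unperturbed equation
over one period. It is real and has determinant $1$. The union of the open
spectral bands is
\[
 \Sigma=\bigcup_\ell(c_\ell,d_\ell)=\{E\in\R:|\tr T(E)|<2\};
\]
see \cite{Ea,Te}. For $E\in\Sigma$ the eigenvalues of $T(E)$ are $e^{\pm ik(E)}$,
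where $k(E)\in(0,\pi)$ is the quasimomentum. A set $\{E_j\}\subset\Sigma$ is
\emph{non-resonant} if
\begin{equation}\label{NR}
 k(E_i)\neq k(E_j)\ \text{ for } i\neq j,\qquad
 k(E_i)+k(E_j)\neq\pi\ \text{ for all } i,j.
\end{equation}

\begin{theorem}\label{thm:small}
If $V(x)=o(1/x)$ as $x\to\infty$ and $E\in\Sigma$, then \eqref{H} has no
nontrivial solution in $L^2(\R^+)$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\{E_j\}$ be a finite or countable set of distinct points of $\Sigma$, and
let $\theta_j\in[0,\pi]$. There is a real $V\in C^\infty[0,\infty)$ such that, for
every $j$, the solution of
\[
 Hu_j=E_ju_j,\qquad u_j(0)=\cos\theta_j,\quad u_j'(0)=\sin\theta_j,
\]
is $O(1/x)$ as $x\to\infty$, and hence lies in $L^2(\R^+)$. Moreover:
\begin{enumerate}[\rm(i)]
\item if the set is finite, $V$ can be chosen with $V(x)=O(1)/(1+x)$;
\item if the set is infinite and $h$ is any positive function on $(0,\infty)$
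with $\lim_{x\to\infty}h(x)=\infty$, then $V$ can be chosen with
$|V(x)|\leq h(x)/(1+x)$ for all $x>0$.
\end{enumerate}
\end{theorem}

The corresponding statements for Jacobi operators are as follows.

\begin{theorem}\label{thm:Jsmall}
If $a_n'=o(1/n)$, $b_n'=o(1/n)$ and $E\in\Sigma$, then \eqref{J} has no nontrivial
solution in $\ell^2(\Z_{\geq0})$.
\end{theorem}

\begin{theorem}\label{thm:Jmain}
Let $\{E_j\}\subset\Sigma$ be a finite or countable non-resonant set, let
$\theta_j\in[0,\pi]$, and let $a_n'=0$. There is a real sequence $b_n'$ such that,
for every $j$, the solution of
\[
 Ju_j=E_ju_j,\qquad u_j(0)=\cos\theta_j,\quad u_j(1)=\sin\theta_j,
\]
is $O(1/n)$, and hence lies in $\ell^2(\Z_{\geq0})$. Moreover:
\begin{enumerate}[\rm(i)]
\item if the set is finite, $b'$ can be chosen with $b_n'=O(1)/(1+n)$;
\item if the set is infinite and $h$ is any positive sequence with
$\lim_{n\to\infty}h(n)=\infty$, then $b'$ can be chosen with
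$|b_n'|\leq h(n)/(1+n)$ for all $n$.
\end{enumerate}
\end{theorem}

These four theorems contain all the theorems and corollaries of
\cite[Section 2]{LO}, where Theorem \ref{thm:main} is proved under the additional
hypothesis \eqref{NR}. The supplementary bounds on $V$ and its derivatives noted
there are recovered in Remark \ref{rem:extra}.

\section{Absence of embedded eigenvalues for small perturbations}\label{sec:small}

This is the easy direction, and the argument is standard.

\begin{proof}[Proof of Theorems \ref{thm:small} and \ref{thm:Jsmall}]
Since $T=T(E)$ has two distinct eigenvalues of modulus one, it is an isometry for
some norm $\|\cdot\|$ on $\C^2$. Let $u$ be a nontrivial solution. Put
$U_n=(u(n),u'(n))$ for \eqref{H} and $U_n=(u(nq+1),u(nq))$ for \eqref{J}, so that
$U_n\neq0$. Then
\begin{equation}\label{transfer}
 \|U_{n+1}-TU_n\|=o(1/n)\|U_n\|.
\end{equation}
For \eqref{J}, this holds because each of the $q$ one-step matrices in a period is
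perturbed by $o(1/n)$. For \eqref{H}, let $y_n$ solve $H_0y=Ey$ with the same
Cauchy data as $u$ at $n$. Variation of parameters and Gronwall's inequality give
\begin{equation}\label{close}
 \sup_{[n,n+1]}\bigl(|u-y_n|+|u'-y_n'|\bigr)=o(1/n)\|U_n\|,
\end{equation}
which implies \eqref{transfer}.

By \eqref{transfer}, $(n+1)\|U_{n+1}\|^2\geq n\|U_n\|^2$ for large $n$, so
$\sum_n\|U_n\|^2=\infty$. This proves Theorem \ref{thm:Jsmall}. In the continuous
case, periodicity shows that $\|y_n\|_{L^2(n,n+1)}$ is a norm of $U_n$ that does
not depend on $n$. Hence \eqref{close} gives $\|u\|_{L^2(n,n+1)}\geq c\|U_n\|$ for
some $c>0$ and all large $n$, and $u\notin L^2(\R^+)$.
\end{proof}

\section{An outline of the method}\label{sec:outline}

Write a real solution as $u=\im(Z\varphi)$, where $\varphi$ is a Floquet solution.
To first order, a small potential on an interval affects the amplitude $Z$ only
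through the two numbers $\int V|\varphi|^2$ and $\int V\varphi^2$. The first merely
rotates $Z$. The second can be chosen so as to push $Z$ straight towards zero.

For $N$ energies we therefore have to prescribe the $N$ numbers
$\int V\varphi_j^2$. By linear independence, a smooth bump supported in an interval
$(s,s+L)$ can do this, and by periodicity its length $L$ and its cost do not depend
on the integer $s$. A bump of size $O(1/s)$ thus multiplies every $|Z_j|$ by at most
$1-2L/s+O(1/s^2)$. Placing such bumps end to end gives $Z_j=O(1/x)$. When there are
infinitely many energies, we admit a new one whenever $h$ has grown enough to pay
for it.

\section{Preparations for the construction in the continuous setting}\label{sec:prep}

For $E\in\Sigma$, let $\varphi$ be a nontrivial solution of $H_0\varphi=E\varphi$
with $\varphi(x+1)=e^{\pm ik(E)}\varphi(x)$. The solutions $\varphi$ and
$\bar\varphi$ have different multipliers, so they are independent and the constant
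$\im(\bar\varphi\varphi')$ is nonzero. After conjugating and rescaling $\varphi$, we
may assume that
\[
 \im(\bar\varphi\varphi')=1.
\]
The functions $|\varphi|$ and $|\varphi'|$ are continuous and periodic, hence
bounded.

Given a nontrivial real solution $u$ of \eqref{H}, define its amplitude by
\[
 Z=u'\bar\varphi-u\bar\varphi'.
\]
The normalization gives $u=\im(Z\varphi)$ and $u'=\im(Z\varphi')$, so $Z$ never
vanishes. The differential equations give $Z'=Vu\bar\varphi$, that is,
\begin{equation}\label{Z}
 Z(x)=Z(s)+\int_s^xV\bar\varphi\,\im(Z\varphi).
\end{equation}

\begin{lemma}\label{lem:shrink}
Let $s<t$, $z=Z(s)$ and $\delta>0$. Suppose that
\[
 \varepsilon:=\int_s^t|V||\varphi|^2\leq\frac12
 \qquad\text{and}\qquad
 \int_s^tV\varphi^2=-2i\delta\,\frac{\bar z}{z}.
\]
Then $|Z|\leq2|z|$ on $[s,t]$, and $|Z(t)|\leq(1-\delta+3\varepsilon^2)|z|$.
\end{lemma}

\begin{proof}
Let $S=\max_{[s,t]}|Z|$. By \eqref{Z}, $|Z-z|\leq\varepsilon S$ on $[s,t]$. Hence
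$S\leq2|z|$ and $|Z-z|\leq2\varepsilon|z|$. Replacing $Z$ by $z$ under the integral
in \eqref{Z} therefore causes an error of at most $2\varepsilon^2|z|$. With the real
number $\rho=\frac12\int_s^tV|\varphi|^2$, the resulting integral is
\[
 \int_s^tV\bar\varphi\,\im(z\varphi)
 =-i\rho z+\frac{i\bar z}{2}\,\overline{\int_s^tV\varphi^2}
 =-(\delta+i\rho)z.
\]
Thus $|Z(t)|\leq(|1-\delta-i\rho|+2\varepsilon^2)|z|$. Both $\delta$ and $|\rho|$ are
at most $\varepsilon/2\leq1/4$, so
$|1-\delta-i\rho|\leq1-\delta+\rho^2\leq1-\delta+\varepsilon^2$.
\end{proof}

For the rest of this section, fix distinct $E_1,\dots,E_N\in\Sigma$, with Floquet
solutions $\varphi_1,\dots,\varphi_N$. We have
\begin{equation}\label{shift}
 \varphi_j(x+1)^2=\lambda_j\varphi_j(x)^2,\qquad
 \{\lambda_j,\bar\lambda_j\}=\{e^{2ik(E_j)},e^{-2ik(E_j)}\}.
\end{equation}

\begin{lemma}\label{lem:indep}
The $2N$ functions $\varphi_j^2,\bar\varphi_j^2$ are linearly independent on
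$(0,\infty)$.
\end{lemma}

\begin{proof}
Condition \eqref{NR} says exactly that the $2N$ numbers $\lambda_j,\bar\lambda_j$ are
distinct. If it holds, our functions are eigenvectors of the shift with distinct
eigenvalues, and we are done. This case is all that the theorems of \cite{LO}
require.

In general, suppose that $F=\sum_f\alpha_ff^2$ vanishes identically, where $f$ runs
over the $2N$ solutions $\varphi_j,\bar\varphi_j$. Write $E_f$ for the energy of $f$.
Fix one of these solutions, $g$. The Wronskians $W_f=fg'-f'g$ are bounded and satisfy
$W_f'=(E_f-E_g)fg$. Also
\[
 0=gg'F-\tfrac12g^2F'=\sum_f\alpha_f\,fg\,W_f.
\]
Integrate over $[0,X]$. If $E_f\neq E_g$, then $fgW_f$ is a constant multiple of
$(W_f^2)'$, so its integral is bounded in $X$. For the two remaining terms, $W_g=0$
and $W_{\bar g}=\pm2i$. Hence $\alpha_{\bar g}\int_0^X|g|^2$ is bounded. Since $|g|$
is periodic and not zero, $\alpha_{\bar g}=0$. As $g$ was arbitrary, all the
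coefficients vanish.
\end{proof}

\begin{lemma}\label{lem:moment}
There are an integer $L\geq1$ and a constant $C$ with the following property. For
every integer $s\geq0$ and every $\mu\in\C^N$, some real
$\psi\in C_c^\infty(s,s+L)$ satisfies
\[
 \int\psi\varphi_j^2=\mu_j\quad(1\leq j\leq N),\qquad
 \sup|\psi|\leq C\max_j|\mu_j|.
\]
\end{lemma}

\begin{proof}
Consider the real-linear map $\psi\mapsto(\int\psi\varphi_j^2)_{j=1}^N$ from real
functions in $C_c^\infty(0,\infty)$ to $\C^N$. If it were not onto, a nonzero
functional $\mu\mapsto\re\sum_j\alpha_j\mu_j$ would annihilate its range. Then
$\re\sum_j\alpha_j\varphi_j^2=0$ on $(0,\infty)$, contrary to Lemma \ref{lem:indep}.
So we can choose preimages of the $2N$ vectors of a real basis of $\C^N$, and an
integer $L$ such that all of them are supported in $(0,L)$. Their real linear
combinations settle the case $s=0$. For general $s$, take the function for $s=0$ with
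moments $\lambda_j^{-s}\mu_j$, translate it by $s$, and use \eqref{shift}.
\end{proof}

We combine these lemmas into a single step of the construction.

\begin{proposition}\label{prop:step}
There are positive integers $L$ and $K$, depending only on $V_0$ and
$E_1,\dots,E_N$, with the following property. Let $s\geq K$ be an integer, let $V$ be
given on $[0,s]$, and let $u_j$ be nontrivial real solutions of $Hu_j=E_ju_j$ there,
with amplitudes $Z_j$. Then $V$ can be continued by a real function in
$C_c^\infty(s,s+L)$ so that, for $s\leq x\leq s+L$ and $1\leq j\leq N$,
\begin{gather}
 |V(x)|\leq\frac{K}{1+x},\label{Vbound}\\
 (s+L)|Z_j(s+L)|\leq s|Z_j(s)|,\qquad x|Z_j(x)|\leq4s|Z_j(s)|.\label{Zbound}
\end{gather}
\end{proposition}

\begin{proof}
Take $L$ and $C$ from Lemma \ref{lem:moment}. Put
$B=4CL^2\max_j\sup|\varphi_j|^2$, and let $K\geq\max\{2B,\,3B^2,\,L+1,\,8CL\}$. On
$(s,s+L)$, let $V$ be the function given by Lemma \ref{lem:moment} for
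\[
 \mu_j=-2i\delta\,\frac{\overline{Z_j(s)}}{Z_j(s)},\qquad \delta=\frac{2L}{s}.
\]
Then $|V|\leq4CL/s$ on this interval. Since $1+x\leq2s$, we obtain \eqref{Vbound}.

For each $j$, the number $\varepsilon$ in Lemma \ref{lem:shrink} is at most $B/s$, so
$\varepsilon\leq1/2$ and $3\varepsilon^2\leq L/s$. That lemma gives
$|Z_j(x)|\leq2|Z_j(s)|$ and
\[
 |Z_j(s+L)|\leq\Bigl(1-\frac Ls\Bigr)|Z_j(s)|\leq\frac{s}{s+L}|Z_j(s)|.
\]
This proves \eqref{Zbound}.
\end{proof}

\section{Constructing the perturbation in the continuous setting}\label{sec:construct}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L_N$ and $K_N$ be the constants of Proposition \ref{prop:step} for
$E_1,\dots,E_N$. We define integers $s_0<s_1<\cdots$, set $V=0$ on $[0,s_0]$, and
construct $V$ on the intervals $[s_m,s_{m+1}]$ in turn. Throughout, $u_j$ is the
solution with the prescribed initial data, on the interval where $V$ is already
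defined.

In case (i), let $N$ be the number of energies and put $s_m=K_N+mL_N$. Apply
Proposition \ref{prop:step} at $s_0,s_1,\dots$. By \eqref{Vbound},
$|V(x)|\leq K_N/(1+x)$.

In case (ii), choose integers $X_1<X_2<\cdots$ such that $X_N\geq K_N$ and
$h\geq K_N$ on $[X_N,\infty)$. Put $s_0=X_1$. Having reached $s_m$, let $N$ be the
largest index with $X_N\leq s_m$. Apply Proposition \ref{prop:step} at $s_m$ to
$E_1,\dots,E_N$, and put $s_{m+1}=s_m+L_N$. On $[s_m,s_{m+1}]$ we then have
$|V(x)|\leq K_N/(1+x)\leq h(x)/(1+x)$.

In both cases $V$ is smooth, because it vanishes near every $s_m$. Fix $j$. The
energy $E_j$ takes part in every step from some index $m_j$ on. By \eqref{Zbound},
the sequence $s_m|Z_j(s_m)|$ is non-increasing for $m\geq m_j$, and
\[
 |u_j(x)|\leq|\varphi_j(x)||Z_j(x)|
 \leq\frac{4s_{m_j}|Z_j(s_{m_j})|\sup|\varphi_j|}{x}
 \qquad\text{for }x\geq s_{m_j}.\qedhere
\]
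\end{proof}

\begin{remark}\label{rem:extra}
\ \begin{enumerate}[(a)]
\item The functions $\psi$ in Lemma \ref{lem:moment} are translates of elements of one
finite-dimensional space, so $\sup|\psi^{(r)}|\leq C_r\max_j|\mu_j|$ for every $r$. In
case (i) this gives $V^{(r)}(x)=O_r(1)/(1+x)$. In case (ii), enlarge $K_N$ so that
\eqref{Vbound} holds also for the first $N$ derivatives of $V$. Then
$|V^{(r)}(x)|\leq h(x)/(1+x)$ for large $x$. Since $h\geq1$ on the support of $V$, it
follows that $|V^{(r)}(x)|\leq O_r(1)h(x)/(1+x)$ for all $x>0$.
\item Replacing $h$ by $\min\{h(x),(1+x)^{1/3}\}$, we may require
$V(x)=O(x^{-2/3})$. In particular $V\to0$, and the essential spectrum is unchanged.
This is also the bound that \cite{LO} combines with \cite{CK} to preserve the
absolutely continuous spectrum.
\item The results for $(-\infty,0]$ follow by reflection.
\end{enumerate}
\end{remark}

\section{The construction in the Jacobi setting}\label{sec:jacobi}

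\begin{proof}[Proof of Theorem \ref{thm:Jmain}]
Write $V(n)=b'_{n+1}$. For $E\in\Sigma$, choose a solution of $J_0\varphi=E\varphi$
with $\varphi(n+q)=e^{\pm ik(E)}\varphi(n)$. As before, we may normalize its constant
Wronskian so that $a_n\im\bigl(\varphi(n-1)\overline{\varphi(n)}\bigr)=1$. For a
nontrivial real solution $u$ of \eqref{J} and $n\geq1$, put
\[
 Z(n)=a_n\bigl(u(n-1)\overline{\varphi(n)}-u(n)\overline{\varphi(n-1)}\bigr).
\]
Then $u(n)=\im(Z(n)\varphi(n))$ and $u(n-1)=\im(Z(n)\varphi(n-1))$, so $Z(n)\neq0$.
The two difference equations give $Z(n+1)-Z(n)=V(n)u(n)\overline{\varphi(n)}$. Hence,
for integers $x\geq s\geq1$,
\[
 Z(x)=Z(s)+\sum_{s\leq n<x}V(n)\overline{\varphi(n)}\,\im\bigl(Z(n)\varphi(n)\bigr).
\]
This is \eqref{Z} with $\sum_{s\leq n<x}$ in place of $\int_s^x$. The proof of Lemma
\ref{lem:shrink} used nothing else, so that lemma holds with sums in place of
integrals.

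The sequences $\varphi_j^2,\bar\varphi_j^2$ on $\Z_{\geq0}$ are eigenvectors of the
shift by $q$, with eigenvalues $e^{\pm2ik(E_j)}$. These are distinct by \eqref{NR}, so
the sequences are linearly independent. The proof of Lemma \ref{lem:moment} now
applies to finitely supported real sequences on $\Z_{\geq0}$. It gives the same
conclusion, with $s$ and $L$ multiples of $q$ and with $\psi$ supported in $[s,s+L)$.

The value $Z(s)$ depends only on the initial data and on $V(n)$ for $n<s$. Therefore
Proposition \ref{prop:step} follows from the two lemmas exactly as before, with $K$,
$L$ and $s$ multiples of $q$; each step defines $V$ on $[s,s+L)$.

Finally, run the construction of Section \ref{sec:construct} with the $X_N$ multiples
of $q$, and with $h(n+1)/2$ in place of $h(n)$. It gives $u_j(n)=O(1/n)$ for every
$j$. In case (i) it gives $b'_n=O(1)/(1+n)$, and in case (ii) it gives
\[
 |b'_{n+1}|\leq\frac{h(n+1)}{2(1+n)}\leq\frac{h(n+1)}{1+(n+1)}
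 \qquad\text{for all }n\geq0.\qedhere
\]
\end{proof}

\begin{remark}
Like \cite{LO}, we keep \eqref{NR} in the Jacobi setting. Without it the squares can
be dependent: for $a_n=1$ and $b_n=0$, the energies $\pm2\cos k$ both give the pair of
sequences $e^{\pm2ikn}$. Resonant energies for that operator are treated by a
different argument in \cite{LL}.
\end{remark}

\end{document}
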